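\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[width=16cm,height=24cm,left=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ess}{ess}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}

\title{A short proof of the multiplier theorem\\ for Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fern\'andez Vidal, Galicer and Sevilla-Peris identified the multipliers from
$\cH_p$ into $\cH_q$, with their norms, for all $1\le p,q\le\infty$. We give a
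one-page proof of their theorem. After the Bohr transform it uses no complex
analysis: every case comes from H\"older's inequality and from one estimate on
the polytorus, tested on two functions. We also show in a few lines that the
essential norm of a multiplication operator always equals its norm.
\end{abstract}

\section{Introduction}

Two Dirichlet series $D=\sum a_nn^{-s}$ and $E=\sum b_nn^{-s}$ are multiplied by
the rule $DE=\sum_n\big(\sum_{jk=n}a_jb_k\big)n^{-s}$. This note is about how
that product acts on the Hardy spaces, whose definitions we recall first (see
\cite{DGMS} for the general theory).

Write $\CC_\sigma=\{s\in\CC:\re s>\sigma\}$. The space $\cH_\infty$ is formed by
the Dirichlet series that converge on $\CC_0$ to a bounded function, and carries
the supremum norm. For $1\le p<\infty$, the space $\cH_p$ of Hedenmalm, Lindqvist
and Seip \cite{HLS} ($p=2$) and Bayart \cite{Ba02} is obtained by completing the
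Dirichlet polynomials with respect to
\[
\|P\|_{\cH_p}=\lim_{R\to\infty}\Big(\frac1{2R}\int_{-R}^R|P(it)|^p\,dt\Big)^{1/p}.
\]
We denote by $\fM(p,q)$ the space of Dirichlet series $D$ such that $DE\in\cH_q$
whenever $E\in\cH_p$. It is normed by the norm of the operator
$M_D\colon E\mapsto DE$.

The equality $\fM(p,p)=\cH_\infty$ goes back to \cite{HLS,Ba02}. The general
description is the main theorem of Fern\'andez Vidal, Galicer and Sevilla-Peris
\cite[Theorem~7]{FGS}: the space $\fM(p,q)$ is trivial if $p<q$, and otherwise
\[
\fM(p,q)=\cH_r\quad\text{isometrically, where}\quad\frac1r=\frac1q-\frac1p .
\]
Their proof moves between Dirichlet series, the polydisk and the polytorus. To
carry products from one setting to another it uses the Nevanlinna class in
infinitely many variables \cite{GNZ} and the radial limit theorem of \cite{AOS}.
The cases are then handled by different methods. For $q<p<\infty$ the operator is
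extended to $L_p$, membership in $\cH_r$ is obtained by duality, and a second
approximation gives the norm. The case $p=q$ is quoted from \cite{Ba02}. The case
$p<q$ combines that result with a reduction to finitely many variables, the
Cole--Gamelin inequality and its extremal functions.

We work on the polytorus alone. The theorem only involves products whose factors
have exponents related as in H\"older's inequality, and the coefficients of such
a product can be found by continuity. This removes the polydisk, the Nevanlinna
class and the radial limits. Next, a single estimate, \eqref{key} below, holds for
all $p$ and $q$ and any number of variables. Testing it on a truncated power gives
membership and norm together when $q<p$. Testing it on an indicator function
settles both $p=q$ and $p<q$. So the Cole--Gamelin inequality and the reduction to
finitely many variables are not needed either, and the diagonal case is proved
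instead of quoted.

The devices that remain are known; our point is that they suffice for the whole
theorem. Multiplying a trigonometric polynomial by a monomial to make it analytic
is classical for Toeplitz operators (see Brown and Halmos \cite{BH}, and
\cite{Le,KS} for two different Hardy spaces on the circle). We take this step,
and the power to be tested, from the case $q<p<\infty$ of \cite{FGS}. Indicator
functions are used in a similar way to study closed range in \cite{ACS} and
\cite[Section~5]{FGS}, and essential norms in \cite{Ba23}. The two tests
themselves are the textbook ones for multipliers between Lebesgue spaces.

We finish with a short section on the essential norm of $M_D$, which plays no part
in the proof of the main theorem.

\section{Preliminaries on Hardy spaces}

We fix $N\in\N\cup\{\infty\}$ and let $\fp=(\fp_1,\fp_2,\dots)$ be the sequence of
primes. Let $\Gamma$ be the multiplicative group of rationals generated by the
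first $N$ primes, and put $\Gamma_+=\Gamma\cap\N$. The series in $\cH_p$ whose
coefficients vanish outside $\Gamma_+$ form the subspace $\cH_p^{(N)}$. Thus
$\cH_p^{(\infty)}=\cH_p$.

\subsection{On the polytorus}

We give $\T^N$ its Haar probability measure, and write $|A|$ for the measure of a
set and $\|\cdot\|_p$ for the norm of $L_p(\T^N)$. It is convenient to index the
monomials by $\Gamma$. For $\rho=\prod_j\fp_j^{\alpha_j}\in\Gamma$ and
$F\in L_1(\T^N)$ we set
\[
e_\rho(\omega)=\prod_j\omega_j^{\alpha_j},\qquad
\hat F(\rho)=\int_{\T^N}F\,\overline{e_\rho}.
\]
Then $|e_\rho|=1$ and $e_\rho e_\tau=e_{\rho\tau}$. Trigonometric polynomials are
finite linear combinations of the $e_\rho$. The Hardy space $H_p(\T^N)$ consists
of the $F\in L_p(\T^N)$ for which $\hat F$ vanishes outside $\Gamma_+$. We use
Fej\'er's theorem in the following form.

\begin{remark}\label{fejer}
Let $1\le p\le\infty$ and $G\in L_p(\T^N)$. There are trigonometric polynomials
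$Q_k$, with $\|Q_k\|_p\le\|G\|_p$ and $\hat Q_k=0$ wherever $\hat G=0$, that
converge to $G$ almost everywhere and in $L_p$ (in $L_1$ if $p=\infty$). In
particular, the $e_n$ with $n\in\Gamma_+$ span a dense subspace of $H_p(\T^N)$
when $p<\infty$.

Indeed, let $K_k$ be the product of the Fej\'er kernels of order $k$ in the first
$\min\{k,N\}$ variables. Convolution with $K_k$ is a contraction on every $L_p$.
It tends to the identity on trigonometric polynomials, hence on $L_p$ for finite
$p$. A subsequence of $(K_k*G)_k$ therefore has all the stated properties.
\end{remark}

\subsection{The Bohr transform}

The next identification is standard \cite{HLS,Ba02,DGMS}, and is also the starting
point of \cite{FGS}.

\begin{proposition}\label{bohr}
For $1\le p\le\infty$, the Bohr transform
$F\mapsto\sum_{n\in\Gamma_+}\hat F(n)n^{-s}$ maps $H_p(\T^N)$ isometrically onto
$\cH_p^{(N)}$.
\end{proposition}

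We write $F\sim D$ when $D$ is the transform of $F$. We recall the usual proof
only to make clear that no multiplier theorem is hidden in it; a reader who knows
it may go on to Section~\ref{mult}. It uses Bohr's theorem \cite{Bo}: \emph{if a
Dirichlet series converges on some half-plane and its sum extends to a bounded
holomorphic function on $\CC_0$, then it converges uniformly on $\CC_\sigma$ for
every $\sigma>0$.}

\begin{proof}
We may take $N=\infty$. Indeed, by Remark~\ref{fejer}, a function on $\T^\infty$
depends only on the first $N$ variables exactly when its frequencies involve only
the first $N$ primes.

For continuous $\Phi$ on $\T^\infty$, the means
$\frac1{2R}\int_{-R}^R\Phi(\fp^{-it})\,dt$ tend to $\int\Phi$. This is clear for
$\Phi=e_\rho$, since $e_\rho(\fp^{-it})=\rho^{-it}$, and follows in general by
uniform approximation. Let $P$ be a Dirichlet polynomial and $Q\sim P$, so that
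$P(it)=Q(\fp^{-it})$. For $p<\infty$ the choice $\Phi=|Q|^p$ gives
$\|P\|_{\cH_p}=\|Q\|_p$, and density settles this case. It also gives
$\|Q\|_p\le\sup_t|P(it)|\le\|Q\|_\infty$. Letting $p\to\infty$ and using the
maximum principle for bounded functions on a half-plane, we get
$\|P\|_{\cH_\infty}=\|Q\|_\infty$.

Let $D=\sum a_nn^{-s}\in\cH_\infty$ and $\sigma>0$. By Bohr's theorem and the last
equality, $F_\sigma=\sum a_nn^{-\sigma}e_n$ converges uniformly and
$\|F_\sigma\|_\infty\le\|D\|_{\cH_\infty}$. Parseval's identity then shows that
$(a_n)\in\ell_2$ and that $F_\sigma\to F=\sum a_ne_n$ in $L_2$ as $\sigma\to0$.
Hence $F\sim D$ and $\|F\|_\infty\le\|D\|_{\cH_\infty}$.

Conversely, let $F\in H_\infty(\T^\infty)$ and $F\sim D$. Approximate $F$ by $Q_k$
as in Remark~\ref{fejer}, and let $Q_k\sim P_k$. Then $|P_k|\le\|F\|_\infty$ on
$\CC_0$, while $|P_k(s)-D(s)|\le\|Q_k-F\|_1\sum n^{-\re s}\to0$ on $\CC_1$. By
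Montel's theorem $D$ extends holomorphically to $\CC_0$ with bound $\|F\|_\infty$,
and by Bohr's theorem the series converges there.
\end{proof}

\section{The space of multipliers}\label{mult}

Let $\fM^{(N)}(p,q)$ be the space of Dirichlet series $D$ such that
$DE\in\cH_q^{(N)}$ for all $E\in\cH_p^{(N)}$; for $N=\infty$ this is $\fM(p,q)$.
Such a $D=D\cdot1$ lies in $\cH_q^{(N)}$. Coefficients are continuous functionals
on all our spaces, and each coefficient of $DE$ is a finite linear combination of
those of $E$. So $M_D$ has closed graph and is bounded.

One gets the same multipliers by using pointwise products of functions on
$\CC_{1/2}$. The reason is that series in $\cH_1$ have bounded coefficients, so
they converge absolutely on $\CC_1$, where the pointwise and formal products
agree.

All that we need to know about products is the following.

\begin{lemma}\label{product}
Let $1\le p,q,r\le\infty$ with $1/q=1/r+1/p$. Let $D\in\cH_r^{(N)}$ and
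$E\in\cH_p^{(N)}$, with $F\sim D$ and $G\sim E$. Then $DE\in\cH_q^{(N)}$,
$FG\sim DE$ and $\|DE\|_{\cH_q}\le\|D\|_{\cH_r}\|E\|_{\cH_p}$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $\|FG\|_q\le\|F\|_r\|G\|_p$. It remains to check that,
for $\rho\in\Gamma$,
\[
\widehat{FG}(\rho)=\sum_{j,k\in\Gamma_+,\ jk=\rho}\hat F(j)\,\hat G(k).
\]
The sum is finite, and it is empty unless $\rho\in\Gamma_+$. We prove this
identity for all $F\in H_r(\T^N)$ and $G\in H_{r'}(\T^N)$, where $r'$ is the
conjugate exponent; this is enough because $r'\le p$. By symmetry we may assume
$r'<\infty$. For fixed $F$, both sides are continuous linear functionals of
$G\in H_{r'}(\T^N)$. Both equal $\hat F(\rho/n)$ when $G=e_n$ with $n\in\Gamma_+$,
and these monomials span a dense subspace.
\end{proof}

We come to the theorem of \cite{FGS}.

\begin{theorem}\label{main}
Let $1\le p,q\le\infty$ and $N\in\N\cup\{\infty\}$.
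\begin{enumerate}
\item If $q\le p$ and $1/r=1/q-1/p$, then $\fM^{(N)}(p,q)=\cH_r^{(N)}$
isometrically. Explicitly, $r=q$ if $p=\infty$, $r=pq/(p-q)$ if $q<p<\infty$, and
$r=\infty$ if $p=q$.
\item If $p<q$, then $\fM^{(N)}(p,q)=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $q\le p$, Lemma~\ref{product} shows that every $D\in\cH_r^{(N)}$ is a
multiplier, with $\|M_D\|\le\|D\|_{\cH_r}$.

Now let $p,q$ be arbitrary. Take $D\in\fM^{(N)}(p,q)$, put $C=\|M_D\|$, and let
$F\in H_q(\T^N)$ with $F\sim D$. Since $\hat F$ already vanishes outside
$\Gamma_+$, we only have to prove that $\|F\|_r\le C$ if $q\le p$, and that $F=0$
if $p<q$.

Given a trigonometric polynomial $Q=\sum c_\rho e_\rho$, let $m\in\Gamma_+$ be the
least common denominator of its frequencies $\rho$. Then $e_mQ\sim P$ for a
Dirichlet polynomial $P\in\cH_\infty^{(N)}$, and $Fe_mQ\sim DP$ by
Lemma~\ref{product} (with factors of exponents $q$ and $\infty$). As $|e_m|=1$,
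\[
\|FQ\|_q=\|DP\|_{\cH_q}\le C\|P\|_{\cH_p}=C\|Q\|_p .
\]
For $G\in L_p(\T^N)$, take $Q_k$ as in Remark~\ref{fejer}. Then
$\|FQ_k\|_q\le C\|G\|_p$ and $FQ_k\to FG$ almost everywhere. By Fatou's lemma (or
trivially, if $q=\infty$),
\begin{equation}\label{key}
\|FG\|_q\le C\|G\|_p\qquad\text{for every }G\in L_p(\T^N).
\end{equation}

\emph{Suppose that $q<p$.} For $k\in\N$ let $U=\min\{|F|,k\}$ and $G=U^{r/p}$
(that is, $G=1$ if $p=\infty$). Since $1+r/p=r/q$, we have $U^{r/q}\le|F|G$, and
\eqref{key} gives
\[
\|U\|_r^{1+r/p}=\|U^{r/q}\|_q\le C\|G\|_p=C\|U\|_r^{r/p}.
\]
As $\|U\|_r$ is finite, $\|U\|_r\le C$. Letting $k\to\infty$, we get
$\|F\|_r\le C$ by monotone convergence.

\emph{Suppose that $p\le q$.} Let $k\in\N$, and let $\lambda>0$ be such that
$\{|F|>\lambda\}$ has positive measure. This set has a subset $A$ with
$0<|A|\le1/k$, obtained by restricting $\omega_1$ to one of $k$ equal arcs that
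cover $\T$. With $G=\chi_A$, \eqref{key} gives $\lambda|A|^{1/q}\le C|A|^{1/p}$,
so $\lambda\le Ck^{-(1/p-1/q)}$. Therefore
\[
\|F\|_\infty\le C\,k^{-(1/p-1/q)}\qquad\text{for every }k\in\N .
\]
If $p=q$ this reads $\|F\|_\infty\le C$. If $p<q$ it forces $F=0$.
\end{proof}

\section{Essential norm of the multiplication operator}

The essential norm $\|M_D\|_{\ess}$ is the distance from $M_D$ to the compact
operators. By \cite[Theorems~9 and~12]{FGS} it equals $\|M_D\|$ when $p=q>1$, and
it satisfies certain lower bounds in the other cases. Bayart
\cite[Theorem~1.2]{Ba23} obtained equality for $q<p<\infty$ and for $p=q=1$, and
noted that a formula was still missing for $q<p=\infty$. Multiplication by a
monomial handles all cases together. The argument adapts the one by which Brown
and Halmos \cite{BH} show that a nonzero Toeplitz operator is not compact.

\begin{proposition}
Let $1\le q\le p\le\infty$ and $D\in\fM^{(N)}(p,q)$. Then
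$\|M_D\|_{\ess}=\|M_D\|$.
\end{proposition}

\begin{proof}
Let $F\sim D$. By Theorem~\ref{main} and Lemma~\ref{product}, the Bohr transform
identifies $M_D$ with the operator $M_F\colon G\mapsto FG$ from $H_p(\T^N)$ to
$H_q(\T^N)$. Let $K$ be a compact operator between these spaces, and take $G$ and
$\Phi$ in the unit balls of $H_p(\T^N)$ and $L_{q'}(\T^N)$ respectively. The
functionals $\varphi_n(H)=\int H\Phi\,\omega_1^{-n}$ on $H_q(\T^N)$ have norm at
most $1$, and tend to $0$ pointwise by the Riemann--Lebesgue lemma. Hence they
tend to $0$ uniformly on compact sets, and so $\varphi_n(K(\omega_1^nG))\to0$.
Consequently
\[
\|M_F-K\|\ge\big|\varphi_n\big((M_F-K)(\omega_1^nG)\big)\big|
\longrightarrow\Big|\int_{\T^N}FG\Phi\Big| .
\]
Taking the supremum over $\Phi$ and $G$ gives $\|M_F-K\|\ge\|M_F\|$, and $K=0$
gives equality.
\end{proof}

\end{document}
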